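# A short proof of the equivariant Kazdan–Warner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavenaghi, do Ó and Sperança classified actions of compact connected Lie groups by the functions that occur as scalar curvatures of invariant metrics. We deduce their theorem from three short propositions about the lowest eigenvalue of the conformal Laplacian. Moser's trick and Bochner's theorem replace all analysis of the orbit space. The proof also determines the scalar curvature functions of totally positive pairs.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$. Let a compact connected Lie group $G$ act smoothly and effectively on $M$, not transitively, and with no zero-dimensional orbits. Metrics and prescribed functions are smooth. Write $R_g$ for the scalar curvature of $g$ and put $S(g)=\int_M R_g\,d\mu_g$.

An invariant function is *realizable* if it equals $R_g$ for some invariant metric $g$. The pair $(M,G)$ is *totally $G$-positive* if $S(g)>0$ for every invariant metric $g$.

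**Theorem.**

1. *If $(M,G)$ is totally $G$-positive, an invariant function is realizable if and only if it is positive somewhere. In particular, positive constants are realizable, zero and negative constants are not, and the pair belongs to none of the classes below.*
2. *Otherwise, $(M,G)$ belongs to exactly one of the following classes.*
   - $\mathscr P^G$: *every invariant function is realizable.*
   - $\mathscr Z^G$: *an invariant function is realizable if and only if it is identically zero or negative somewhere.*
   - $\mathscr N^G$: *an invariant function is realizable if and only if it is negative somewhere.*
3. *If $(M,G)$ is not totally $G$-positive and the Lie algebra of $G$ is non-abelian, then $(M,G)\in\mathscr P^G$.*

### Previous results

The trichotomy without symmetry is due to Kazdan and Warner [KW1, KW2]. The theorem above is the main result of Cavenaghi, do Ó and Sperança [COS, Theorem 1.3], except that their part 1 asserts existence only for positive constants. Theirs is the only earlier proof I know. It uses:

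- the Fischer–Marsden analysis of the linearized scalar curvature, a genericity lemma, and the inverse function theorem for a fourth-order equation;
- an equivariant approximation theorem, proved separately when $M/G$ is an interval, a circle, or of dimension at least two;
- two Yamabe-type minimizations, based on the Hebey–Vaugon embedding [HV];
- a geometric classification of the totally $G$-positive pairs, which needs Lohkamp's flexibility theorem, separate constructions in cohomogeneity one and two, the structure theory of cohomogeneity-one actions, and the Alekseevskii–Kimel'fel'd theorem;
- the Lawson–Yau theorem [LY], for part 3.

### What is new

The proof below needs neither the first nor the fourth item, has a single minimization, and makes no case distinction on the orbit space. There are three simplifications.

- Functions that are negative somewhere are realized by sub- and supersolutions. The diffeomorphism needed for the supersolution comes from Moser's trick [M], which is automatically equivariant (§3).
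- Functions that are positive somewhere are realized directly, without passing through constant scalar curvature (§4). This is a standard use of the idea of [HV], and it gives the stronger form of part 1.
- The totally $G$-positive pairs need not be classified. If $S$ has minimum zero on invariant metrics, Bochner's theorem gives a parallel Killing field, and one explicit metric gives a contradiction (§5).

The use of the lowest eigenvalue, of sub- and supersolutions, and of diffeomorphisms that bring a function close to a constant goes back to [KW1, KW2].

The proof ends in §6. Parts 1 and 2 use only linear elliptic theory and the ordinary Sobolev and Rellich theorems [GT], together with textbook curvature formulas [B]. Part 3 uses the Lawson–Yau theorem, as in [COS]. So that nothing substantial is left to a citation, Appendix A gives a short proof of that theorem. Appendix B, which is not needed for the Theorem, extends parts 2 and 3 to actions with fixed points.

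## 2. Notation

Let $\Delta=\operatorname{div}\nabla$ and
$$a=\frac{4(n-1)}{n-2},\qquad p=\frac{n+2}{n-2},\qquad L_g=-a\Delta_g+R_g .$$
For a smooth function $u>0$,
$$R_{u^{p-1}g}=u^{-p}L_gu. \tag{1}$$

Let $\lambda(g)$ be the lowest eigenvalue of $L_g$. It is simple and has a unique positive eigenfunction $\varphi_g$ with maximum $1$. If $g$ is invariant, then so is $\varphi_g$, by uniqueness. For the same reason, every uniquely solvable equation with invariant data has an invariant solution.

We use two elementary facts.

**(A)** By (1), the metric $\varphi_g^{p-1}g$ has scalar curvature $\lambda(g)\varphi_g^{1-p}$.

**(B)** Integrating the eigenvalue equation gives $\lambda(g)\int\varphi_g=\int R_g\varphi_g$. So $R_g\ge0$ implies $\lambda(g)\ge0$, with equality only if $R_g\equiv0$.

An *action field* is the vector field $\xi^*$ on $M$ generated by an element $\xi$ of the Lie algebra of $G$.

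## 3. Functions that are negative somewhere

**Lemma.** *Let $g$ be an invariant metric, $f$ an invariant function, $m=\min f$ and $1\le s<\infty$. There are equivariant diffeomorphisms $\Phi_j$ of $M$ such that $f\circ\Phi_j\to m$ in $L^s$.*

*Proof.* Let $\rho>0$ be a smooth invariant function with mean $1$. Let $\psi$ be the solution of $\Delta\psi=1-\rho$ with mean $0$. For $t\in[0,1]$ put $\rho_t=1+t(\rho-1)>0$. The time-dependent vector field $\nabla\psi/\rho_t$ is invariant, so its flow $\Psi_t$ is equivariant. Moreover,
$$\frac{d}{dt}\Psi_t^*(\rho_t\,d\mu)=\Psi_t^*\big((\rho-1+\Delta\psi)\,d\mu\big)=0 .$$
Hence $\Psi_1^*(\rho\,d\mu)=d\mu$, and
$$\int(f\circ\Psi_1-m)^s\,d\mu=\int(f-m)^s\rho\,d\mu. \tag{2}$$

Take $\rho$ proportional to $e^{-jf}$ and put $\Phi_j=\Psi_1$. For each $\varepsilon>0$,
$$\rho\le e^{-j\varepsilon}\,\frac{\operatorname{vol}M}{\operatorname{vol}\{f<m+\varepsilon\}}\qquad\text{on }\{f\ge m+2\varepsilon\}.$$
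So the upper limit of (2) as $j\to\infty$ is at most $(2\varepsilon)^s\operatorname{vol}M$, and $\varepsilon$ is arbitrary. ∎

**Proposition 1.** *If $\lambda(g)<0$ for some invariant metric $g$, then every invariant function $f$ that is negative somewhere is realizable.*

*Proof.* Let $m=\min f<0$. After multiplying $g$ by a large constant, we may assume that $R_g>m$ everywhere.

*A supersolution.* Fix $s>n$ and take $F_j=f\circ\Phi_j$ from the Lemma. The mean $m_j$ of $F_j$ tends to $m$. Let $w_j$ be the solution with mean $1$ of
$$(n-1)\Delta w_j=F_j-m_j .$$
The right side tends to $0$ in $L^s$, so $w_j\to1$ in $W^{2,s}$, and hence in $C^1$. In particular, $w_j>0$ for large $j$.

Formula (1) with $u=w^{-(n-2)/4}$ reads
$$R_{g/w}=wR_g+(n-1)\Delta w-\frac{(n-1)(n+2)}{4}\,\frac{|\nabla w|^2}{w}.$$
Therefore $R_{g/w_j}-F_j\to R_g-m>0$ uniformly. Fix a large $j$, and put $F=F_j$ and $u_+=w_j^{-(n-2)/4}$. Then $u_+$ is positive and invariant, and
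$$L_gu_+\ge Fu_+^p .$$

*A subsolution.* Since $\lambda(g)<0$ and $p>1$, for small $\varepsilon>0$ the function $u_-=\varepsilon\varphi_g$ satisfies
$$u_-\le u_+,\qquad L_gu_-=\lambda(g)u_-\le Fu_-^p .$$

*A solution.* We apply the usual monotone iteration. Choose $K>0$ such that $t\mapsto(K-R_g(x))t+F(x)t^p$ is increasing on $[0,\max u_+]$ for every $x$. Put $u_0=u_+$ and solve
$$(K-a\Delta)u_{k+1}=(K-R_g)u_k+Fu_k^p .$$
Each $u_k$ is invariant, and the maximum principle gives $u_-\le u_{k+1}\le u_k$. The sequence is therefore bounded in $W^{2,s}$. It converges in $C^1$ to a positive invariant solution of $L_gu=Fu^p$, which is smooth by elliptic regularity.

By (1), the metric $u^{p-1}g$ has scalar curvature $f\circ\Phi_j$. Its pullback by $\Phi_j^{-1}$ is invariant and has scalar curvature $f$. ∎

## 4. Functions that are positive somewhere

**Proposition 2.** *If $g$ is invariant and $\lambda(g)>0$, then every invariant function $f$ that is positive somewhere is the scalar curvature of an invariant metric conformal to $g$.*

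*Proof.* Let $H$ be the closed subspace of invariant functions in $W^{1,2}(M)$.

*Compactness* (following [HV]). At each point some action field is nonzero, so it equals $\partial/\partial x_1$ on a small coordinate cube about that point. On this cube, the elements of $H$ depend on only $n-1$ variables. Cover $M$ by finitely many such cubes and apply the Rellich–Kondrachov theorem in dimension $n-1$. It shows that $H$ embeds compactly in $L^r$ for $r<\frac{2(n-1)}{n-3}$, and for every finite $r$ if $n=3$. This range contains an exponent $r>p+1=\frac{2n}{n-2}$.

*Minimization.* Since $\lambda(g)>0$, the quadratic form
$$E(u)=\int\big(a|\nabla u|^2+R_gu^2\big)$$
is the square of an equivalent norm on $H$. The set $\{u\in H:\int f|u|^{p+1}=1\}$ contains a multiple of $\max(f,0)$, and it is weakly closed by the compact embedding. So $E$ has a minimizer $u$ on this set. Replacing $u$ by $|u|$, we may assume that $u\ge0$.

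The Euler–Lagrange equation is
$$\int\big(a\langle\nabla u,\nabla v\rangle+R_guv\big)=\kappa\int fu^pv\qquad(v\in H),$$
and $v=u$ gives $\kappa=E(u)>0$. The equation holds for all $v\in W^{1,2}(M)$, because averaging $v$ over $G$ changes neither side. After multiplying $u$ by $\kappa^{1/(p-1)}$, we have a nonzero weak solution $u\ge0$ of $L_gu=fu^p$.

*Regularity.* We know that $u\in L^r$ for some $r>p+1$. The equation gives $u\in W^{2,r/p}$. By the Sobolev embedding, either $u$ lies in every $L^s$ with $s<\infty$, or $u\in L^{r'}$ with
$$\frac1r-\frac1{r'}=\frac2n-\frac{p-1}{r}>0 .$$
This gain increases with $r$, so after finitely many steps $u$ lies in every $L^s$. The $L^s$ and Schauder estimates then give $u\in C^{2}$. By the strong maximum principle $u>0$, and so $u$ is smooth. By (1), the metric $u^{p-1}g$ has scalar curvature $f$. ∎

## 5. Pairs that are not totally positive

**Proposition 3.** *If $(M,G)$ is not totally $G$-positive, then $\lambda(g)<0$ for some invariant metric $g$.*

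*Proof.* The constant test function gives $\lambda(g)\le S(g)/\operatorname{vol}(M,g)$. So it suffices to find an invariant metric with $S<0$.

Suppose there is none. Since the pair is not totally $G$-positive, some invariant $g$ has $S(g)=0$, and this $g$ minimizes $S$ among invariant metrics. The tensor $k=\operatorname{Ric}_g-\frac12R_gg$ is invariant, so the first variation formula gives
$$0=\frac{d}{dt}\Big|_{t=0}S(g+tk)=-\int|k|^2\,d\mu_g .$$
Thus $k=0$, and $\operatorname{Ric}_g=0$ because $n\ge3$.

Bochner's identity $\int|\nabla X|^2=\int\operatorname{Ric}(X,X)$ for Killing fields now shows that all action fields are parallel. Hence they commute, and since $G$ is connected, they are invariant. Choose one of unit length, let $\theta$ be its dual $1$-form, and put $h=g-\theta^2$. Locally $\theta=dt$ and $g=dt^2+h$ is a Riemannian product, with $h$ Ricci-flat of dimension $n-1$.

The action is not transitive, so there is a nonconstant smooth invariant function $w$. It does not depend on $t$. Put $\psi=e^{-(n-1)w}$ and $\hat h=e^{2w}h$. Then
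$$\tilde g=\psi^2\theta^2+\hat h$$
is a globally defined invariant metric with $d\mu_{\tilde g}=d\mu_g$. Locally it is a warped product, so $R_{\tilde g}=R_{\hat h}-2\psi^{-1}\Delta_{\hat h}\psi$. The conformal change formulas in dimension $n-1$ give
$$R_{\hat h}=-(n-2)e^{-2w}\big(2\Delta w+(n-3)|\nabla w|^2\big),\qquad 
\psi^{-1}\Delta_{\hat h}\psi=(n-1)e^{-2w}\big(2|\nabla w|^2-\Delta w\big),$$
where the right sides are computed with $g$. Hence
$$R_{\tilde g}=e^{-2w}\big(2\Delta w-(n^2-n+2)|\nabla w|^2\big).$$
Since $\int e^{-2w}\Delta w=2\int e^{-2w}|\nabla w|^2$, we obtain
$$S(\tilde g)=-(n+1)(n-2)\int e^{-2w}|\nabla w|^2\,d\mu_g<0,$$
a contradiction. ∎

## 6. Proof of the Theorem

All metrics and functions in this section are invariant.

**Part 1.** By (A), total $G$-positivity forces $\lambda(g)>0$ for every $g$. Proposition 2 then realizes every function that is positive somewhere. Conversely, $S(g)>0$ forces $R_g$ to be positive somewhere. In particular, $-1$ is not realizable, so the pair lies in none of the three classes.

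**Part 2.** Proposition 3 gives a metric $g_-$ with $\lambda(g_-)<0$. By Proposition 1, every function that is negative somewhere is realizable. It remains to decide which functions $f\ge0$ are realizable. There are three cases.

- *Some $g_+$ has $\lambda(g_+)>0$.* Proposition 2 realizes every nonzero $f\ge0$. By the Rayleigh characterization, $\lambda((1-t)g_-+tg_+)$ is continuous in $t$, so it vanishes for some $t\in(0,1)$. Then (A) realizes $0$. The pair is in $\mathscr P^G$.
- *No metric has $\lambda>0$, but some metric has $\lambda=0$.* By (A), the function $0$ is realizable. By (B), no other $f\ge0$ is. The pair is in $\mathscr Z^G$.
- *Every metric has $\lambda<0$.* By (B), no $f\ge0$ is realizable. The pair is in $\mathscr N^G$.

The classes are disjoint, since they differ in which of the constants $0$ and $1$ are realizable.

**Part 3.** The Lawson–Yau theorem, stated and proved in Appendix A, gives a metric with $R_g>0$. By (B) it has $\lambda(g)>0$, so we are in the first case above. ∎

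## Appendix A. The Lawson–Yau theorem

**Theorem** ([LY]; see also [CSS]). *If a compact connected non-abelian Lie group $G$ acts effectively on a closed connected manifold $M$ of dimension $n\ge3$, then $M$ has a $G$-invariant metric of positive scalar curvature.*

Like [CSS], we use Cheeger's deformation [C]. We estimate only an eigenvalue of the deformed metric, so no analysis near singular orbits is needed. Weighting by the fibre volume is an idea from [BB] and [L]. Inequality (5) is a quantitative form of the extremality of bi-invariant metrics studied in [SD].

*Proof.* Fix an invariant metric $g$, and put $P_x(\xi,\eta)=g(\xi^*_x,\eta^*_x)$. Choose a bi-invariant metric $Q$ on $G$ with $P_x\le Q$ for all $x$. Let $t\ge1$.

*Step 1: a submersion.* Give $M\times G$ the metric $g\oplus Q/t$. The fibres of $\pi(x,\gamma)=\gamma^{-1}x$ are the orbits of the free isometric action $k(x,\gamma)=(kx,k\gamma)$. So $\pi$ is a Riemannian submersion onto $(M,g_t)$ for a unique metric $g_t$.

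The fibre over $x$ is $G$ with the left-invariant metric $Q/t+P_x$. Let $\hat R(x)$ be its scalar curvature and $w(x)^2$ its volume, with $w>0$. The isometries $(x,\gamma)\mapsto(x,\gamma k^{-1})$ cover the given action on $M$, so $g_t$ and $w$ are invariant. By the first variation of volume, the mean curvature vector of the fibres is the horizontal lift of $N=-2\nabla^{g_t}w/w$.

O'Neill's formula [B, 9.37], with his tensors $A$ and $T$, gives
$$R_g+R_{Q/t}=R_{g_t}+\hat R-|A|^2-|T|^2-|N|^2+2\operatorname{div}_{g_t}N\ \le\ R_{g_t}+\hat R-4\,\frac{\Delta_{g_t}w}{w}.$$
If $u$ is invariant, then $u\circ\pi(x,\gamma)=u(x)$. Computing the Laplacian of this function in two ways gives $\Delta_gu=\Delta_{g_t}u-du(N)$, that is,
$$\Delta_{g_t}(uw)=w\Delta_gu+u\Delta_{g_t}w .$$
Thus, for every invariant $u>0$,
$$(-4\Delta_{g_t}+R_{g_t})(uw)\ \ge\ w\,\big(-4\Delta_g+R_g+R_{Q/t}-\hat R\big)u. \tag{3}$$

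*Step 2: the fibres.* Take a $Q$-orthonormal basis $(e_i)$ that diagonalizes $P_x$, with eigenvalues $\sigma_i\in[0,1]$. Put
$$y_i=1/t+\sigma_i,\qquad c_{ijk}=Q([e_i,e_j],e_k),\qquad b_i=\sum_{j,k}c_{ijk}^2 .$$
The $c_{ijk}$ are totally antisymmetric, and $y_k/y_j+y_j/y_k\ge2$. So the formula for the scalar curvature of a left-invariant metric [B, 7.39] gives
$$\hat R=\frac12\sum_i\frac{b_i}{y_i}-\frac14\sum_{i,j,k}c_{ijk}^2\frac{y_k}{y_iy_j}\ \le\ \frac14\sum_i\frac{b_i}{y_i}. \tag{4}$$
The same formula gives $R_{Q/t}=\frac t4\sum b_i$. Also $t-1/y_i=t^2\sigma_i/(1+t\sigma_i)\ge t\sigma_i/2$. With (4), this yields
$$R_{Q/t}-\hat R\ge tW,\qquad\text{where }\ W=\frac18\sum_ib_i\sigma_i=\frac18\sum_{j,k}\big|[e_j,e_k]^*\big|_g^2. \tag{5}$$

The last sum does not depend on the orthonormal basis, so $W$ is smooth and invariant. Since $G$ is non-abelian and acts effectively, some $[e_j,e_k]^*$ is a nonzero Killing field. Its zero set is a finite union of submanifolds of positive codimension. Hence $W>0$ almost everywhere.

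*Step 3: positivity.* For large $t$, the lowest eigenvalue of $-4\Delta_g+R_g+tW$ is positive. Otherwise there would be a sequence $t\to\infty$ and functions $u_t$ with
$$\int u_t^2=1,\qquad \int\big(4|\nabla u_t|^2+tWu_t^2\big)\le\max|R_g| .$$
By Rellich's theorem, a subsequence would converge in $L^2$ to a function $u_\infty$ with $\int u_\infty^2=1$ and $\int Wu_\infty^2=0$, which is impossible.

Fix such a $t$ and let $u>0$ be a lowest eigenfunction; it is invariant. By (3) and (5), the function $v=uw$ satisfies $(-4\Delta_{g_t}+R_{g_t})v>0$. With $\alpha=4/a\in(0,1)$,
$$L_{g_t}(v^\alpha)\ge v^{\alpha-1}(-4\Delta_{g_t}+R_{g_t})v>0 .$$
By (1), the invariant metric $v^{\alpha(p-1)}g_t$ has positive scalar curvature. ∎

## Appendix B. Actions with fixed points

**Proposition 4.** *Parts 2 and 3 of the Theorem hold for every effective, non-transitive action of a nontrivial compact connected Lie group on $M$, with fixed points allowed.*

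*Proof.* Only Proposition 2 used the absence of fixed points. In part 2 it was needed only when $f\ge0$, $f\not\equiv0$, and there are invariant metrics with $\lambda(g_-)<0<\lambda(g_+)$. We treat this case directly.

Put $g_t=(1-t)g_-+tg_+$. Let $\tau$ be the largest zero of $\lambda(g_t)$ in $[0,1]$, and let $\varphi=\varphi_{g_\tau}$. For positive invariant $u\in C^{2,1/2}$ and $\kappa\in\mathbb R$, consider the smooth map
$$(t,u,\kappa)\longmapsto\Big(L_{g_t}u-\kappa fu^p,\ \int(u-\varphi)\varphi\,d\mu_{g_\tau}\Big)\in C_G^{0,1/2}\times\mathbb R,$$
where the subscript $G$ denotes invariant functions. It vanishes at $(\tau,\varphi,0)$. Its derivative there with respect to $(u,\kappa)$ is
$$(v,k)\longmapsto\Big(L_{g_\tau}v-kf\varphi^p,\ \int v\varphi\,d\mu_{g_\tau}\Big).$$
This is an isomorphism by the Fredholm alternative, because $\ker L_{g_\tau}=\mathbb R\varphi$ and $\int f\varphi^{p+1}>0$.

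The implicit function theorem gives $t>\tau$, $\kappa\in\mathbb R$ and a positive invariant $u$ with $L_{g_t}u=\kappa fu^p$. This $u$ is smooth. Since $\lambda(g_t)>0$, we have $\kappa\int fu^{p+1}=\int uL_{g_t}u>0$, so $\kappa>0$. The metric $\kappa u^{p-1}g_t$ has scalar curvature $f$. ∎
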